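\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}

\title{The Goldberg-Seymour bound for quasi-line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph $G$, let $\chi(G)$, $\chi_f(G)$ and $\omega(G)$ be its chromatic number, fractional chromatic number and clique number. By the Goldberg-Seymour theorem, $\chi(G)\le \max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$ whenever $G$ is the line graph of a multigraph. Quasi-line graphs, in which the neighborhood of each vertex is the union of two cliques, form a larger class. For this class King and Reed proved $\chi(G)\le\chi_f(G)+3\sqrt{\chi_f(G)}$. In this paper, we show that the Goldberg-Seymour bound holds without change for every quasi-line graph. In particular $\chi(G)\le\chi_f(G)+1$, which is best possible, and $\chi(G)=\lceil\chi_f(G)\rceil$ whenever $\chi_f(G)>\omega(G)$.
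\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph. We write $\chi(G)$ for its chromatic number, $\chi_f(G)$ for its fractional chromatic number, and $\omega(G)$ for its clique number; so $\omega(G)\le\chi_f(G)\le\chi(G)$. For a loopless multigraph $H$, we write $\chi'(H)$ for its chromatic index and $\Delta(H)$ for its maximum degree, and we set
\[
\Gamma(H)=\max\left\{\left\lceil \frac{2|E(H[U])|}{|U|-1}\right\rceil : U\subseteq V(H),\ |U|\ge 3 \mbox{ and $|U|$ odd}\right\},
\]
with $\Gamma(H)=0$ if $|V(H)|\le 2$. The next theorem was conjectured by Goldberg \cite{Goldberg} and Seymour \cite{Seymour}, and Kahn \cite{Kahn} established it asymptotically. It was proved by Chen, Jing and Zang \cite{CJZ}. Chen, Hao, Yu and Zang \cite{CHYZ} gave a shorter proof, by Kempe exchanges on Tashkinov trees, which also finds the coloring in polynomial time.

\begin{thm}[\cite{CHYZ,CJZ}]\label{thm:GS}
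Every loopless multigraph $H$ satisfies
$\chi'(H)\le\max\{\Delta(H)+1,\Gamma(H)\}$.
\end{thm}

If $G$ is the line graph of $H$, then $\Delta(H)\le\omega(G)$ and $\Gamma(H)\le\lceil\chi_f(G)\rceil$. Hence line graphs satisfy $\chi(G)\le\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$. This inequality does not extend to all claw-free graphs: the join of $t\ge 2$ cycles of length five is claw-free and has $\omega=2t$, $\chi_f=5t/2$ and $\chi=3t$.

The standard class between these two consists of the {\bf quasi-line graphs}, in which the neighborhood of each vertex is the union of two cliques. Chudnovsky and Seymour \cite{CS05,CS12} determined their structure. Chudnovsky and Ovetsky \cite{CO} extended Shannon's theorem to them by proving $\chi(G)\le\frac32\omega(G)$. King and Reed \cite{KR13} extended Kahn's theorem to them by proving
\[
\chi(G)\le\chi_f(G)+3\sqrt{\chi_f(G)},
\]
which to our knowledge is the best previous bound in terms of $\chi_f$. This leaves the question of whether the Goldberg-Seymour bound itself holds for quasi-line graphs. We show that it does.

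\begin{thm}\label{thm:main}
Every quasi-line graph $G$ satisfies
$\chi(G)\le\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$.
\end{thm}

Thus $\chi(G)\le\chi_f(G)+1$, with equality for the line graph of the Petersen graph. Moreover, $\chi(G)=\lceil\chi_f(G)\rceil$ whenever $\chi_f(G)>\omega(G)$.

Theorem~\ref{thm:main} also has a polyhedral form. Let $\mathrm{STAB}(G)$ be the convex hull of the incidence vectors of the stable sets of $G$. Its linear description for quasi-line graphs was completed by Eisenbrand, Oriolo, Stauffer and Ventura \cite{EOSV}.

\begin{cor}\label{cor:stab}
Let $G$ be a quasi-line graph, $k$ a positive integer, and $x$ an integral vector in $k\cdot\mathrm{STAB}(G)$. If $\sum_{v\in K}x_v<k$ for every clique $K$ of $G$, then $x$ is the sum of the incidence vectors of $k$ stable sets.
\end{cor}

We prove Theorem~\ref{thm:main} by reducing it to Theorem~\ref{thm:GS}. The Tashkinov tree method produces a $k$-edge-coloring under two conditions: every vertex has a color to spare, and no odd set is too dense. We cut $G$ into strips and replace each strip by a small multigraph, in such a way that both conditions hold and no additional color is needed.

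The idea of replacing strips by pieces of line graphs is not ours. King and Reed \cite{KR13} use it for coloring, keeping track of the number of colors shared by the two ends of a strip, and it is used for stable sets in \cite{CS05,FOS}. Two points are new here. First, the fractional values of this number range over an interval with integer ends. Second, a single multigraph represents the whole interval. As a result, nothing has to be rounded before Theorem~\ref{thm:GS} is applied.

Section 2 states the structural results we need and outlines the proof. Section 3 treats the colorings of one strip, and Section 4 carries out the reduction to multigraphs. Theorem~\ref{thm:main} and Corollary~\ref{cor:stab} are proved in Section 5.

We end this section with some notation. For a positive integer $k$, let $[k]=\{1,\ldots,k\}$. A {\bf $k$-coloring} of a graph is a proper vertex coloring $\varphi$ with colors from $[k]$, and $\varphi(U)$ is the set of colors on the vertex set $U$. For a vector $z$ indexed by vertices, let $z(U)=\sum_{v\in U}z_v$. Cliques and stable sets may be empty.

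A {\bf fractional $k$-coloring} of $G$ assigns a weight $\lambda_I\ge0$ to each stable set $I$, such that
\[
\sum_I\lambda_I=k \qquad\mbox{and}\qquad \sum_{I\ni v}\lambda_I=1 \quad\mbox{for every } v\in V(G).
\]
Such an assignment exists if and only if $k\ge\chi_f(G)$. The color classes of a $k$-coloring give one, each unused color contributing the empty set. We will use two observations.
\begin{itemize}
\item[(1)] If $K$ is a clique, then the stable sets meeting $K$ have total weight $|K|$.
\item[(2)] If $S$ is a subgraph of $G$, then replacing each $I$ by $I\cap V(S)$ gives a fractional $k$-coloring of $S$, called the {\bf restriction} of $\lambda$ to $S$.
\end{itemize}

\section{Strips and compositions}

A graph $S$ is a {\bf linear interval graph} if its vertices have an ordering $v_1,\ldots,v_n$ such that $\{v_i,v_{i+1},\ldots,v_j\}$ is a clique whenever $i<j$ and $v_iv_j\in E(S)$. In this ordering the earlier neighbors of each vertex form a clique. Hence greedy coloring shows that $\chi(S')=\omega(S')$ for every induced subgraph $S'$ of $S$. Also, every maximal clique of $S$ consists of consecutive vertices.

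A graph is a {\bf circular interval graph} if its vertices can be placed on a circle, and a family of arcs of the circle can be chosen, so that two vertices are adjacent exactly when some chosen arc contains both. These are the proper circular-arc graphs.

\begin{definition}\label{def:strip}
A {\bf strip} is a triple $(S,X,Y)$, where $S$ is a linear interval graph with an ordering $v_1,\ldots,v_n$ as above, and $X=\{v_1,\ldots,v_a\}$ and $Y=\{v_{n-b+1},\ldots,v_n\}$ are cliques of $S$. The sets $X$ and $Y$ may intersect, and either may be empty.
\end{definition}

\begin{definition}\label{def:comp}
Let $D$ be a directed multigraph, possibly with loops, and let $(S_e,X_e,Y_e)$, $e\in E(D)$, be vertex-disjoint strips. For $u\in V(D)$, the {\bf hub} $C_u$ is the union of the sets $X_e$ over the arcs $e$ with tail $u$ and the sets $Y_e$ over the arcs $e$ with head $u$. The {\bf composition} of these strips is the graph obtained from the union of the graphs $S_e$ by making each hub a clique.
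\end{definition}

For example, if $D$ has no loops and each strip is a single vertex lying in both $X_e$ and $Y_e$, then the composition is the line graph of the multigraph underlying $D$.

Two disjoint cliques $A$ and $B$ of $G$ form a {\bf homogeneous pair} if every vertex outside $A\cup B$ is adjacent to all or none of $A$, and to all or none of $B$. The pair is {\bf nonlinear} if $G[A\cup B]$ contains an induced cycle of length four. A {\bf clique cutset} is a clique whose deletion leaves a disconnected graph.

We need three known results. The first is the structure theorem of Chudnovsky and Seymour, in the form used in \cite{KR08,KR13}.

\begin{thm}[\cite{CS05,CS12}]\label{thm:structure}
Let $G$ be a connected quasi-line graph with no clique cutset and no nonlinear homogeneous pair of cliques. Then $G$ is a circular interval graph or a composition of strips.
\end{thm}

The second is due to Chudnovsky and Ovetsky; see also \cite{KR08}.

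\begin{lemma}[\cite{CO}]\label{lem:pair}
If a quasi-line graph $G$ has a nonlinear homogeneous pair of cliques, then $G$ has a proper subgraph $G'$ such that $G'$ is quasi-line and $\chi(G')=\chi(G)$.
\end{lemma}

The third is the round-up theorem of Niessen and Kind.

\begin{thm}[\cite{NK}]\label{thm:circular}
Every circular interval graph $G$ satisfies $\chi(G)=\lceil\chi_f(G)\rceil$.
\end{thm}

We can now outline the proof of Theorem~\ref{thm:main}. By these three results, it is enough to color a composition $G$. The rest of $G$ interacts with a strip $(S,X,Y)$ only through the sets of colors on $X$ and on $Y$. Up to renaming colors, these two sets are determined by the size of their intersection. We find the range of this size, and build a multigraph on at most four vertices whose edge-colorings stay within that range. Joining these multigraphs according to $D$ gives a multigraph $H$. A fractional coloring of $G$ bounds $\Gamma(H)$, and an edge-coloring of $H$ yields a coloring of $G$.

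\section{Overlaps of strip colorings}

Throughout this section, $(S,X,Y)$ is a strip, $a=|X|$, $b=|Y|$, and $k$ is a positive integer with $k\ge\omega(S)$.

The {\bf overlap} of a $k$-coloring $\varphi$ of $S$ is $|\varphi(X)\cap\varphi(Y)|$. More generally, the overlap of a fractional $k$-coloring of $S$ is the total weight of the stable sets that meet both $X$ and $Y$. Let $p$ and $q$ be the smallest and the largest overlap of a $k$-coloring of $S$. Then $0\le p\le q\le\min\{a,b\}$.

We show that fractional colorings reach no further than ordinary ones. The proof divides the colors into two groups and describes the division by a totally unimodular system. Divisions of this kind, made according to the sizes of the color classes, have been used for proper circular-arc graphs \cite{Gijswijt,OBB}. Here we divide the colors according to whether they appear on $X$.

\begin{lemma}\label{lem:overlap}
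The following statements hold.
\begin{itemize}
\item[(i)] Every integer $w$ with $p\le w\le q$ is the overlap of a $k$-coloring of $S$.
\item[(ii)] The overlap $w$ of every fractional $k$-coloring of $S$ satisfies $p\le w\le q$.
\end{itemize}
Moreover, $p$, $q$ and the colorings in {\rm (i)} can be found in polynomial time.
\end{lemma}

\pf Let $P$ be the polytope of all $z\in\mathbb{R}^{V(S)}$ such that $0\le z_v\le1$ for $v\in V(S)$, $z_v=1$ for $v\in X$, and
\[
|K|-(k-a)\le z(K)\le a \qquad\mbox{for every maximal clique $K$ of $S$}.
\]

{\it Claim} 1. If $S$ has a fractional $k$-coloring $\lambda$ with overlap $w$, then some $z\in P$ satisfies $z(Y)=w$.

Let $z_v$ be the total weight of the stable sets that contain $v$ and meet $X$. Clearly $0\le z_v\le1$, and $z_v=1$ for $v\in X$. By (1), the stable sets meeting $X$ have total weight $a$, and the others have total weight $k-a$.

Let $K$ be a clique. No stable set contains two vertices of $K$. So $z(K)$ is the weight of the stable sets that meet both $K$ and $X$, and $|K|-z(K)$ is the weight of those that meet $K$ but not $X$. Hence $z(K)\le a$ and $|K|-z(K)\le k-a$, which gives $z\in P$. Taking $K=Y$ shows that $z(Y)=w$. This proves Claim 1.

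\medskip
{\it Claim} 2. If $z\in P$ is integral, then $S$ has a $k$-coloring with overlap $z(Y)$.

Let $Z=\{v:z_v=1\}$. The clique constraints give $\omega(S[Z])\le a$ and $\omega(S-Z)\le k-a$. So we can color $S[Z]$ greedily with $a$ colors, and $S-Z$ greedily with the other $k-a$ colors. Since $X\subseteq Z$ is a clique of size $a$, it receives all of the first $a$ colors and no other color. Thus a vertex has a color that appears on $X$ if and only if it lies in $Z$. Since $Y$ is a clique, the overlap is $|Z\cap Y|=z(Y)$. This proves Claim 2.

\medskip
Consider the matrix whose rows are the incidence vectors of the maximal cliques of $S$, of the single vertices of $S$, and of $Y$. The ones in each row are consecutive, so this matrix is totally unimodular; see \cite[Chapter 19]{Schrijver}. Therefore all vertices of $P$ are integral. For each integer $w$, the same is true of the polytope
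\[
P_w=\{z\in P:z(Y)=w\}.
\]

By Claim 2, $p\le z(Y)\le q$ at every vertex of $P$, and hence at every point of $P$. Together with Claim 1, this proves (ii).

By Claim 1, the function $z(Y)$ takes the values $p$ and $q$ on $P$. Since $P$ is convex, $P_w$ is nonempty for every integer $w$ between $p$ and $q$. Applying Claim 2 to a vertex of $P_w$ proves (i). Finally, $p$, $q$ and a vertex of $P_w$ can be found by linear programming, since $S$ has at most $|V(S)|$ nonempty maximal cliques. \qed

\medskip
The next lemma provides the spare color that Theorem~\ref{thm:GS} requires at the new vertices of our multigraph.

\begin{lemma}\label{lem:spare}
If $k\ge\omega(S)+1$, then $a+b-q\le k-1$.
\end{lemma}

\pf Let $\varphi$ be a $k$-coloring of $S$ that uses at most $k-1$ colors, and let $w$ be its overlap. Then $w\le q$, and $a+b-w=|\varphi(X)\cup\varphi(Y)|\le k-1$. \qed

\section{Reducing compositions to multigraphs}

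In this section, $G$ is the composition of strips $(S_e,X_e,Y_e)$, $e\in E(D)$. We fix a positive integer $k$ such that
\[
k\ge\chi_f(G),\qquad k>|C_u| \mbox{ for all } u\in V(D),\qquad k>\omega(S_e) \mbox{ for all } e\in E(D). \tag{$*$}
\]
Let $a_e,b_e,p_e,q_e$ be the numbers $a,b,p,q$ of Section 3 for the strip on $e$.

\begin{definition}\label{def:H}
Let $H$ be the loopless multigraph obtained from the vertex set $V(D)$ by adding, for each arc $e$ of $D$, new vertices and an edge set $F_e$ as follows.
\begin{itemize}
\item[(a)] If $e$ has tail $u$ and head $v\ne u$, add two vertices $s_e$ and $t_e$. Let $F_e$ consist of edges with the following multiplicities.
\[
\begin{array}{c|cccc}
\mbox{ends} & uv & us_e & vs_e & vt_e\\ \hline
\mbox{multiplicity} & p_e & a_e-p_e & b_e-q_e & q_e-p_e
\end{array}
\]
\item[(b)] If $e$ is a loop at $u$, add one vertex $t_e$. Let $F_e$ consist of $|X_e\cup Y_e|$ edges joining $u$ to $t_e$.
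\end{itemize}
\end{definition}

In case (a), exactly $a_e$ edges of $F_e$ are incident with $u$, and exactly $b_e$ are incident with $v$. We first check the two conditions needed for Theorem~\ref{thm:GS}.

\begin{lemma}\label{lem:degree}
$\Delta(H)\le k-1$.
\end{lemma}

\pf The strips are vertex-disjoint, so each $u\in V(D)$ has degree $|C_u|\le k-1$ in $H$. The degree of $t_e$ is at most the degree of the head of $e$. The degree of $s_e$ is $a_e+b_e-p_e-q_e$, which is at most $k-1$ by Lemma~\ref{lem:spare}. \qed

\begin{lemma}\label{lem:density}
$\Gamma(H)\le k$.
\end{lemma}

\pf Let $\lambda$ be a fractional $k$-coloring of $G$. Choose a random stable set $I$ of $G$, taking each $I$ with probability $\lambda_I/k$. From $I$ we construct a random matching $M$ of $H$ that contains each edge with probability $1/k$. We define $M\cap F_e$ for each arc $e$ separately. Whenever we take an edge with specified ends, we choose it uniformly among the edges of $F_e$ with those ends.

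\medskip
{\it Case} 1. $e$ has tail $u$ and head $v\ne u$.

We drop the subscript $e$. Let $w$ be the overlap of the restriction of $\lambda$ to $S$. By Lemma~\ref{lem:overlap}(ii), $p\le w\le q$. By (1), the set $I$ meets both $X$ and $Y$ with probability $w/k$, meets $X$ but not $Y$ with probability $(a-w)/k$, and meets $Y$ but not $X$ with probability $(b-w)/k$. We proceed as follows, ignoring events of probability zero.
\begin{itemize}
\item Suppose $I$ meets both $X$ and $Y$. With probability $p/w$, take an edge $uv$. Otherwise, take an edge $us$ and an edge $vt$.
\item Suppose $I$ meets $X$ but not $Y$. Take an edge $us$.
\item Suppose $I$ meets $Y$ but not $X$. With probability $(b-q)/(b-w)$, take an edge $vs$. Otherwise, take an edge $vt$.
\item Suppose $I$ meets neither $X$ nor $Y$. Take no edge.
\end{itemize}
Both ratios lie between $0$ and $1$, because $p\le w\le q\le b$. The probabilities of taking an edge $uv$, $us$, $vs$ and $vt$ are, respectively,
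\[
\frac pk,\qquad \frac{(w-p)+(a-w)}k=\frac{a-p}k,\qquad \frac{b-q}k,\qquad \frac{(w-p)+(q-w)}k=\frac{q-p}k.
\]
The numerators are the multiplicities in Definition~\ref{def:H}. So we never ask for an edge that does not exist, and each edge of $F_e$ is taken with probability $1/k$.

\medskip
{\it Case} 2. $e$ is a loop at $u$.

Take an edge $ut_e$ if $I$ meets $X_e\cup Y_e$, and no edge otherwise. The set $X_e\cup Y_e\subseteq C_u$ is a clique of $G$. So by (1), each edge of $F_e$ is again taken with probability $1/k$.

\medskip
In both cases, each new vertex is incident with at most one edge of $M$. A vertex $u\in V(D)$ is incident with exactly $|I\cap C_u|$ edges of $M$, and this number is at most one because $C_u$ is a clique. Hence $M$ is a matching.

Now let $U\subseteq V(H)$ with $|U|\ge3$ and $|U|$ odd. Then $M$ has at most $(|U|-1)/2$ edges in $H[U]$. Taking expectations gives $|E(H[U])|/k\le(|U|-1)/2$. Since $k$ is an integer, $\Gamma(H)\le k$. \qed

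\medskip
Next, we pass from $H$ back to $G$.

\begin{lemma}\label{lem:lift}
From a proper $k$-edge-coloring $\pi$ of $H$, one can find a $k$-coloring of $G$ in polynomial time.
\end{lemma}

\pf We construct a $k$-coloring $\varphi_e$ of $S_e$ for each arc $e$.

\medskip
{\it Case} 1. $e$ has tail $u$ and head $v\ne u$.

Let $A$ and $B$ be the sets of colors on the edges of $F_e$ incident with $u$ and with $v$, respectively. Then $|A|=a_e$ and $|B|=b_e$. The $p_e$ colors on the edges $uv$ of $F_e$ lie in $A\cap B$. An edge $us_e$ and an edge $vs_e$ have different colors, so every other color in $A\cap B$ appears on one of the $q_e-p_e$ edges $vt_e$. Therefore
\[
p_e\le|A\cap B|\le q_e.
\]

By Lemma~\ref{lem:overlap}(i), $S_e$ has a $k$-coloring $\varphi_e$ with overlap $|A\cap B|$. The sets $\varphi_e(X_e)$, $\varphi_e(Y_e)$ and their intersection have the same sizes as $A$, $B$ and $A\cap B$. So, after applying a permutation of $[k]$, we may assume that $\varphi_e(X_e)=A$ and $\varphi_e(Y_e)=B$.

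\medskip
{\it Case} 2. $e$ is a loop at $u$.

Since $X_e\cup Y_e$ is a clique of $G$, a stable set of $G$ meets both $X_e$ and $Y_e$ if and only if it meets $X_e\cap Y_e$. Hence the restriction to $S_e$ of a fractional $k$-coloring of $G$ has overlap $|X_e\cap Y_e|$. This is an integer. So by (ii) and (i) of Lemma~\ref{lem:overlap}, $S_e$ has a $k$-coloring $\varphi_e$ with the same overlap.

This coloring uses $a_e+b_e-|X_e\cap Y_e|=|X_e\cup Y_e|$ colors on $X_e\cup Y_e$, so the vertices of $X_e\cup Y_e$ have distinct colors. After applying a permutation of $[k]$, we may assume that these are the colors on the edges of $F_e$.

\medskip
Let $\varphi$ be the union of the colorings $\varphi_e$. For each $u\in V(D)$, the set $\varphi(C_u)$ is the set of colors on the edges of $H$ incident with $u$. There are $|C_u|$ such colors, so the vertices of $C_u$ have distinct colors. Every edge of $G$ belongs to some $S_e$ or has both ends in a hub. Thus $\varphi$ is a $k$-coloring of $G$. \qed

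\section{Conclusion}

We now prove Theorem~\ref{thm:main} by induction on $|V(G)|+|E(G)|$. Let $G$ be a quasi-line graph, and let $k=\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$. Neither $\omega$ nor $\chi_f$ increases when we pass to a subgraph. So by induction, every proper quasi-line subgraph of $G$ has a $k$-coloring. This includes every proper induced subgraph.

{\bf Step 0}. Suppose $G$ is disconnected or has a clique cutset. Then $G$ is the union of two proper induced subgraphs that meet in a clique. Color each with $k$ colors, and permute the colors in one of them so that the two colorings agree on this clique. Suppose instead that $G$ has a nonlinear homogeneous pair of cliques. Then $\chi(G)\le k$ by Lemma~\ref{lem:pair}. If neither case occurs, go to Step 1.

{\bf Step 1}. If $G$ is a circular interval graph, then $\chi(G)\le k$ by Theorem~\ref{thm:circular}. Otherwise, $G$ is a composition of strips by Theorem~\ref{thm:structure}. Each hub and each clique of a strip is a clique of $G$, so $k$ satisfies $(*)$.

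{\bf Step 2}. Compute $p_e$ and $q_e$ for every strip, and form the multigraph $H$ of Definition~\ref{def:H}. By Lemmas~\ref{lem:degree} and \ref{lem:density}, we have $\max\{\Delta(H)+1,\Gamma(H)\}\le k$.

{\bf Step 3}. Apply Theorem~\ref{thm:GS} to obtain a proper $k$-edge-coloring of $H$.

{\bf Step 4}. Apply Lemma~\ref{lem:lift} to obtain a $k$-coloring of $G$. This proves Theorem~\ref{thm:main}. \qed

\medskip
To prove Corollary~\ref{cor:stab}, replace each vertex $v$ of $G$ by a clique of size $x_v$, and join the cliques of adjacent vertices completely. The resulting graph $G_x$ is quasi-line, and $\omega(G_x)\le k-1$ by hypothesis. Write $x$ as a nonnegative combination of incidence vectors of stable sets of $G$, with total weight $k$. Spreading the weight of each stable set evenly over its copies in $G_x$ gives a fractional $k$-coloring of $G_x$. By Theorem~\ref{thm:main}, $G_x$ has a $k$-coloring. Its color classes correspond to $k$ stable sets of $G$ whose incidence vectors sum to $x$. \qed

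\medskip
{\bf Remark}. The multigraph $H$ has at most $2|V(G)|$ edges. Hence, once the strips are given, Steps 2--4 take polynomial time if the algorithm of \cite{CHYZ} is used in Step 3. Algorithms for the structural reductions in Steps 0 and 1 can be found in \cite{KR08,KR13}, and circular interval graphs can be colored optimally in polynomial time \cite{OBB}. The coloring in Theorem~\ref{thm:main} uses at most $\chi(G)+1$ colors. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm can always save the last color, even for line graphs \cite{Holyer}.

\end{document}
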